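\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Mf}{\mathbf{Mf}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\const}{\mathtt{const}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}

\title{A short proof of the homotopy formula\\ for sheaves of spectra}
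\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke, Nikolaus and V\"olkl associate a differential cohomology diagram and a homotopy formula to any sheaf on manifolds with values in a presentable stable $(\infty,1)$-category. We give a short and self-contained proof of their result. The integration map is obtained by inverting the differential on the cylinder modulo sections pulled back from the base, and the homotopy formula then consists of two naturality squares. We also show that the integration map is unique. The required description of homotopy invariant sheaves is derived from convexity and the small simplices theorem of singular homology.
\end{abstract}

\tableofcontents

\section{Introduction}

A differential cohomology theory, in the sense of Bunke--Nikolaus--V\"olkl \cite{BNV}, is a sheaf $\hat E$ on smooth manifolds with values in a presentable stable $(\infty,1)$-category $\bC$. Their main result equips every such sheaf with the structures known from the classical examples. There are sheaves $\cA(\hat E)$ of deformations and $\cZ(\hat E)$ of cycles, and maps $a:\cA(\hat E)\to\hat E$ and $R:\hat E\to\cZ(\hat E)$ which fit into the hexagon \eqref{hexagon}. By \cite[Thm.~3.2]{BNV} there is moreover a natural way to integrate cycles over the unit interval. The integral vanishes on cycles pulled back from the base, and a class $x$ on $\Delta^1\times M$ satisfies the homotopy formula
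$$\partial_1^*x-\partial_0^*x=a\Big(\int R(x)\Big)\ .$$
The purpose of this note is to simplify the proof of this result, keeping its full generality.

\bigskip

The only earlier proof of the general homotopy formula known to us is the one in \cite{BNV}. It builds $\int$ in two steps, first extending over a cofibre and then lifting to a fibre, each time by means of a preferred null-homotopy. To see that $\int$ vanishes on pulled back cycles one then has to compare homotopies between these homotopies.

We divide out the pulled back sections at the start. Let $DF(M)$ be the cofibre of $F(M)\to F(\Delta^1\times M)$. The functor $D$ is exact and annihilates homotopy invariant sheaves, so it inverts both $a$ and $R$. In other words, modulo pulled back sections every cycle on a cylinder has a unique primitive with respect to $d=R\circ a$. We define its integral as the difference of the two boundary values of this primitive. Both required identities can be read off from the definition, and no homotopies need to be compared. The same observation shows that these identities determine $\int$, so our map agrees with that of \cite{BNV}.

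The model for this argument is the usual proof of the homotopy formula in the axiomatic setting of Bunke--Schick \cite[Sec.~2.2]{BS}. There one writes a class on the cylinder as $\pr^*y+a(\beta)$ and applies Stokes' theorem to the form $\beta$. For a general sheaf no integral is given in advance, and we use Stokes' formula to define one.

\bigskip

The geometric input is that the homotopy invariant sheaves are exactly the constant ones. This goes back to Dugger \cite{Dug}. For general coefficients see \cite[Prop.~2.6]{BNV}, \cite[Sec.~6.5]{BG} and \cite[Prop.~4.3.1]{ADH}, and for constant hypersheaves on topological spaces see \cite{HPT}. The customary proofs use good covers or a comparison with the site of Euclidean spaces. We include a proof which uses instead the convex open subsets of quadrants, with inclusions as the only morphisms. It is an instance of the standard technique of bases stable under intersection, reviewed in \cite[Sec.~2]{DHS}. It needs no good covers of general manifolds, no stalks or hypercovers, and no formula for sheafification or homotopification. Apart from general category theory, the main result thus rests only on the small simplices theorem and the Hurewicz theorem.

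\bigskip

Section \ref{secsheaves} introduces the relevant functors. Section \ref{secstable} contains the homotopy formula, Theorem \ref{main}. For completeness it also derives the hexagon and the decomposition of a sheaf into a homotopy invariant and a pure part. For these two formal steps we claim no novelty, see \cite[Sec.~3]{BNV}, \cite[Ch.~6]{ADH}, and the cohesive setting of Schreiber \cite{Sch}. In Section \ref{secforms} we recover the integration of differential forms. Three lemmas on sheaves are proved in Section \ref{sectech}.

\section{Homotopy invariant sheaves}\label{secsheaves}

We use the language of \cite{HTT} and \cite{HA}. Throughout, $\bC$ is a presentable stable $(\infty,1)$-category. As in \cite{BNV}, $\Mf$ is the category of smooth manifolds with corners and all smooth maps. The local models are the open subsets of the quadrants $[0,\infty)^n$. We write $\Delta^1=[0,1]$, and we denote the projection and the two end inclusions by $\pr:\Delta^1\times M\to M$ and $\partial_0,\partial_1:M\to\Delta^1\times M$.

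\begin{ddd}
A presheaf $F\in\Fun(\Mf^{op},\bC)$ is a \emph{sheaf} if
$$F(M)\to\lim_{[k]\in\Delta}\ \prod_{i_0,\dots,i_k}F(U_{i_0}\cap\dots\cap U_{i_k})$$
is an equivalence for every open cover $(U_i)$ of a manifold $M$. It is \emph{homotopy invariant} if $\pr^*:F(M)\to F(\Delta^1\times M)$ is an equivalence for every $M$. We write $\Sh$ for the category of sheaves and $\Sh^h$ for the full subcategory of homotopy invariant sheaves.
\end{ddd}

Sheaves of spaces are defined in the same way. The empty cover shows that a sheaf sends $\emptyset$ to a final object. The categories $\Sh$ and $\Sh^h$ are stable, and their fibres and cofibres are formed objectwise.

We use the following fact \cite[Prop.~5.5.4.15]{HTT}. If $T$ is a set of morphisms in a presentable $(\infty,1)$-category, then the inclusion of the $T$-local objects has a left adjoint. The morphisms inverted by this adjoint form the smallest strongly saturated class containing $T$. Here \emph{strongly saturated} means closed under cobase change, colimits of morphisms, and two-out-of-three.

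Let $y(M)$ be the presheaf of sets represented by $M$. For an open cover $\cU=(U_i)$ of $M$ let $y(\cU)\subseteq y(M)$ consist of the maps with image in some $U_i$. The \v{C}ech nerve of a surjection of sets has the target as its homotopy colimit. Applying this to $\coprod_i y(U_i)\to y(\cU)$ we see that the sheaves are the local objects for the maps
\begin{equation}\label{generators}
y(\cU)\otimes c\to y(M)\otimes c\ ,
\end{equation}
where $c$ runs through a set generating $\bC$ under colimits and $\otimes$ is the objectwise tensor. This gives the sheafification functor $L$. If we add the maps $y(\Delta^1\times M)\otimes c\to y(M)\otimes c$, then the local objects are the homotopy invariant sheaves. Hence the inclusion $\Sh^h\subseteq\Sh$ has a left adjoint $\cH$, the \emph{homotopification}.

For $C\in\bC$ let $\underline C$ be the constant presheaf and put $\const(C):=L(\underline C)$. The functor $\const:\bC\to\Sh$ is left adjoint to the evaluation $\ev_*$ at the point.

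\begin{prop}\label{constant}
The functors $\const$ and $\ev_*$ restrict to inverse equivalences between $\bC$ and $\Sh^h$.
\end{prop}

\begin{proof}
Let $F\in\Sh^h$. The maps $\partial_0^*$ and $\partial_1^*$ are both inverse to $\pr^*$, so $F$ sends smoothly homotopic maps to homotopic maps. If $B$ is a non-empty convex open subset of a quadrant, then a linear contraction of $B$ shows that $F(*)\to F(B)$ is an equivalence. By Lemma \ref{convex}, applied to $\underline{F(*)}\to F$, the counit $\const(F(*))\to F$ is an equivalence.

By Lemma \ref{singular} every object of $\bC$ is of the form $F(*)$ with $F\in\Sh^h$. Thus $\const$ takes values in $\Sh^h$, and its right adjoint $\ev_*:\Sh^h\to\bC$ is fully faithful and essentially surjective.
\end{proof}

It follows that $\cS:=\const\circ\ev_*$ is right adjoint to the inclusion $\Sh^h\subseteq\Sh$. We regard $\cH$ and $\cS$ as exact endofunctors of $\Sh$.

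\section{The diagram and the homotopy formula}\label{secstable}

We work in the stable $(\infty,1)$-category of exact endofunctors of $\Sh$, so all maps and homotopies are natural in the sheaf. For a transformation $t$ and a functor $G$ we write $t_G$ for the transformation with components $t_{G(\hat E)}$.

\begin{ddd}[{\cite[Def.~3.1]{BNV}}]\label{defAZ}
The functors $\cA$ and $\cZ$ are given by the fibre sequences
$$\cA\xrightarrow{\ a\ }\id\longrightarrow\cH\ ,\qquad \cS\longrightarrow\id\xrightarrow{\ R\ }\cZ$$
of the unit and the counit. We put $d:=R\circ a$.
\end{ddd}

Both $\cA$ and $\cZ$ vanish on $\Sh^h$. Furthermore $\cH\cA\simeq0$ and $\ev_*\cZ\simeq0$.

Since $\cA\cS\simeq0$, the map $\cA(R):\cA\to\cA\cZ$ is an equivalence. It is the map between the vertical fibres of the square
\begin{equation}\label{fracture}
\vcenter{\xymatrix{\id\ar[r]^-{R}\ar[d]&\cZ\ar[d]\\ \cH\ar[r]^-{\cH(R)}&\cH\cZ}}
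\end{equation}
which is therefore cartesian. Taking vertical and horizontal fibres gives fibre sequences $\cA\xrightarrow{d}\cZ\to\cH\cZ$ and $\cS\to\cH\to\cH\cZ$. The pull-back $\cA\times_{\id}\cS$ is the fibre of $d$, hence equivalent to $\Sigma^{-1}\cH\cZ$, and it is also the fibre of $\cS\to\cH$. We obtain the commutative \emph{differential cohomology diagram}
\begin{equation}\label{hexagon}
\vcenter{\xymatrix{
&\cA\ar[rr]^{d}\ar[dr]^{a}&&\cZ\ar[dr]&\\
\Sigma^{-1}\cH\cZ\ar[ur]\ar[dr]&&\id\ar[ur]^{R}\ar[dr]&&\cH\cZ\\
&\cS\ar[ur]\ar[rr]&&\cH\ar[ur]&}}
\end{equation}
Its two diagonals are fibre sequences, and so are any two consecutive arrows of the upper or of the lower path. By Proposition \ref{constant} the values of $\cS$, $\cH$ and $\cH\cZ$ are constant sheaves. For a sheaf of spectra or chain complexes, evaluation on a manifold and passage to homotopy or cohomology groups gives the exact hexagon of abelian groups of \cite[Sec.~3]{BNV}.

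\bigskip

We turn to the homotopy formula. Let $I$ be the exact endofunctor of $\Sh$ given by $(IF)(M):=F(\Delta^1\times M)$. It comes with transformations $\pr^*:\id\to I$ and $\partial_0^*,\partial_1^*:I\to\id$ satisfying $\partial_i^*\circ\pr^*\simeq\id$.

\begin{theorem}[Homotopy formula, {\cite[Thm.~3.2]{BNV}}]\label{main}
There is a natural transformation $\int:I\cZ\to\cA$ such that
\begin{equation}\label{formula}
a\circ\int\circ\,I(R)\simeq\partial_1^*-\partial_0^*
\qquad\text{and}\qquad
\int\circ\,\pr^*_{\cZ}\simeq0\ .
\end{equation}
\end{theorem}

\begin{proof}
Form the cofibre sequence
$$\id\xrightarrow{\ \pr^*\ }I\xrightarrow{\ q\ }D\ .$$
Since $(\partial_1^*-\partial_0^*)\circ\pr^*\simeq0$, there is a transformation $\delta:D\to\id$ with $\delta\circ q\simeq\partial_1^*-\partial_0^*$. The functor $D$ is exact and vanishes on homotopy invariant sheaves. So $D\cH\simeq0\simeq D\cS$, which means that $D(a)$ and $D(R)$ are equivalences. The naturality of $q$ and $\delta$ gives the commutative diagram
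$$\xymatrix@C=3.5pc{
&I\ar[r]^-{I(R)}\ar[d]_{q}&I\cZ\ar[d]^{q_{\cZ}}\\
D\cA\ar[r]^-{D(a)}_-{\simeq}\ar[d]_{\delta_{\cA}}&D\ar[r]^-{D(R)}_-{\simeq}\ar[d]^{\delta}&D\cZ\\
\cA\ar[r]^-{a}&\id&}$$
We define
\begin{equation}\label{integral}
\int:=\delta_{\cA}\circ D(d)^{-1}\circ q_{\cZ}\ .
\end{equation}
The diagram shows that $a\circ\int\circ\,I(R)\simeq\delta\circ q$, which is the first identity. The second holds because $q\circ\pr^*\simeq0$.
\end{proof}

\begin{rem}
From \eqref{integral} and $q_{\cZ}\circ I(d)\simeq D(d)\circ q_{\cA}$ we get Stokes' formula
\begin{equation}\label{stokes}
\int\circ\,I(d)\simeq(\partial_1^*-\partial_0^*)_{\cA}\ .
\end{equation}
The reading of \cite[Thm.~3.2]{BNV} as an abstract Stokes theorem is not new, compare \cite{nLab}.
\end{rem}

The next proposition shows that \eqref{integral} is the integration map constructed in \cite{BNV}.

\begin{prop}\label{unique}
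The identities \eqref{formula} determine the natural transformation $\int$ up to homotopy.
\end{prop}

\begin{proof}
By the second identity the difference of two solutions factors over $q_{\cZ}$. So it has the form $v\circ D(R)^{-1}\circ q_{\cZ}$ for some $v:D\to\cA$. The first identity gives $a\circ v\circ q\simeq0$. Since $\pr^*$ has a retraction, $q$ has a section, and therefore $a\circ v\simeq0$. In particular $a_{\cA}\circ v_{\cA}\simeq0$. But $a_{\cA}$ is an equivalence because $\cH\cA\simeq0$, so $v_{\cA}\simeq0$. By naturality $v\circ D(a)\simeq\cA(a)\circ v_{\cA}\simeq0$. As $D(a)$ is an equivalence, $v\simeq0$.
\end{proof}

We finally record the classification of sheaves by gluing data. A sheaf $P$ is called \emph{pure} if $P(*)\simeq0$, and $\Sh^{pure}$ denotes the full subcategory of pure sheaves. By adjunction the mapping spectrum from a constant sheaf to a pure sheaf vanishes. Hence $R$ exhibits $\cZ$ as the left adjoint of the inclusion $\Sh^{pure}\subseteq\Sh$.

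\begin{prop}[{\cite[Prop.~3.5]{BNV}}]
Identify $\bC$ with $\Sh^h$. Then $\hat E\mapsto\big(\cH\hat E\to\cH\cZ\hat E,\ \cZ\hat E\big)$ is an equivalence
$$\Phi:\Sh\to\Mor(\bC)\times_{\bC}\Sh^{pure}\ ,$$
where the pull-back is formed along the target functor and $\cH$.
\end{prop}

\begin{proof}
An object of the right-hand side is a pair $(\phi:X\to\cH P,\ P)$ with $X$ homotopy invariant and $P$ pure. By the universal properties of $\cH$ and $\cZ$, the space of maps from $\Phi(\hat E)$ to this pair is
$$\Map(\hat E,X)\times_{\Map(\hat E,\cH P)}\Map(\hat E,P)\ .$$
So $\Phi$ has a right adjoint which sends the pair to $F:=X\times_{\cH P}P$. The unit is an equivalence since \eqref{fracture} is cartesian. The fibre of $F\to X$ is $\cA P$, which is annihilated by $\cH$. The fibre of $F\to P$ is the fibre of $\phi$, which is annihilated by $\cZ$. Hence the components $\cH F\to X$ and $\cZ F\to P$ of the counit are equivalences.
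\end{proof}

\section{The example of closed forms}\label{secforms}

Formula \eqref{stokes} lets one calculate $\int$ without going back to its construction. We illustrate this with the example which in \cite[Sec.~4.1]{BNV} is treated by following explicit chain homotopies through mapping cones.

Let $\bC$ be the $(\infty,1)$-category of chain complexes with quasi-isomorphisms inverted. By partitions of unity the presheaves $\Omega^k$ of $k$-forms, the de Rham complex $\Omega$, and its stupid truncations are $\bC$-valued sheaves. Fix $m\ge1$ and put $\hat E:=\sigma^{\ge m}\Omega$.

\begin{lem}
We have $\cZ(\hat E)\simeq\hat E$ and $\cA(\hat E)\simeq(\sigma^{\le m-1}\Omega)[-1]$. On cohomology in degree $m$ the integration map sends a closed form $\omega\in\Omega^m(\Delta^1\times M)$ to the class of its fibre integral in $\Omega^{m-1}(M)/\mathrm{im}(d)$.
\end{lem}

\begin{proof}
The sheaf $\hat E$ is pure, so $R$ is an equivalence. Let $t$ be the coordinate of $\Delta^1$. The map $t\cdot\pr^*:\Omega^k\to I\Omega^k$ is a section of $\partial_1^*-\partial_0^*$. By \eqref{formula} the sheaf $\Omega^k$ is thus a retract of $\cA(\Omega^k)$, and so $\cH(\Omega^k)\simeq0$. Consider the fibre sequence
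$$(\sigma^{\le m-1}\Omega)[-1]\to\hat E\to\Omega\ ,$$
whose first map is the de Rham differential $\Omega^{m-1}\to\Omega^m$ in degree $m$. Its first term is a finite extension of shifts of the $\Omega^k$, hence annihilated by $\cH$. Its last term is homotopy invariant. So it is the sequence $\cA(\hat E)\to\hat E\to\cH(\hat E)$.

For a closed form $\omega$ put $\beta:=\int_0^t(i_{\partial/\partial t}\,\omega)|_{\{s\}\times M}\,ds$. Then $\omega=\pr^*\partial_0^*\omega+d\beta$. By \eqref{formula} and \eqref{stokes} we get $\int\omega=[\partial_1^*\beta-\partial_0^*\beta]$, which is the class of the fibre integral.
\end{proof}

\section{Technical lemmas on sheaves}\label{sectech}

Here we prove the lemmas used in Proposition \ref{constant}. They depend only on the material preceding that proposition. The first is a standard form of the sheaf condition.

\begin{lem}\label{cover}
Let $\cV$ be a set of non-empty open subsets of $M$ which covers $M$ and contains every non-empty intersection of two of its members. We order $\cV$ by inclusion. For every sheaf $F$ with values in spaces or in $\bC$ the map $F(M)\to\lim_{V\in\cV^{op}}F(V)$ is an equivalence.
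\end{lem}

\begin{proof}
Applying the functors $\Map(c,-)$ we reduce to sheaves of spaces. Let $h_V$ be the presheaf on the poset $\cV$ represented by $V$. The map $\coprod_Vh_V\to*$ is objectwise surjective, so its \v{C}ech nerve has colimit $*$. A product $h_{V_0}\times\dots\times h_{V_k}$ is represented by $V_0\cap\dots\cap V_k$ if this set is non-empty, and is the empty presheaf otherwise. Mapping into $F|_{\cV}$ and using $F(\emptyset)\simeq*$ we get an equivalence
$$\lim_{V\in\cV^{op}}F(V)\simeq\lim_{[k]\in\Delta}\ \prod_{V_0,\dots,V_k}F(V_0\cap\dots\cap V_k)$$
under $F(M)$. The assertion is now the sheaf condition.
\end{proof}

Let $\bB$ be the disjoint union over $n\ge0$ of the posets of non-empty convex open subsets of $[0,\infty)^n$, ordered by inclusion. We write $r$ for the restriction of presheaves along the evident functor $\bB\to\Mf$.

\begin{lem}\label{convex}
Let $K\to F$ be a map from a presheaf to a sheaf such that $rK\to rF$ is an equivalence. Then the induced map $LK\to F$ is an equivalence.
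\end{lem}

\begin{proof}
We claim that $\Map(r(u),rG)$ is an equivalence whenever $G$ is a sheaf and $u$ is a map of presheaves inverted by $L$. For fixed $G$ the maps $u$ for which $\Map(r(u),rG)$ is an equivalence form a strongly saturated class, since $r$ preserves colimits. So it suffices to treat the maps \eqref{generators}. In terms of the sheaf of spaces $G_c:=\Map(c,G(-))$, we must show that $\Map(-,rG_c)$ inverts the inclusion $ry(\cU)\to ry(M)$.

The presheaf $ry(M)$ is a colimit of representable presheaves $h_B$ on $\bB$, indexed by the smooth maps $g:B\to M$. Colimits of presheaves of spaces are stable under base change. Hence our inclusion is the colimit of its base changes $T_g\to h_B$. The subpresheaf $T_g$ has the value $*$ on
$$\cV_g:=\{B'\in\bB\mid B'\subseteq B\text{ and }g(B')\text{ lies in a member of }\cU\}$$
and is empty elsewhere. So $\Map(-,rG_c)$ sends $T_g\to h_B$ to
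$$G_c(B)\to\lim_{B'\in\cV_g^{op}}G_c(B')\ .$$
The set $\cV_g$ covers $B$ by the continuity of $g$, and it is closed under non-empty binary intersections. By Lemma \ref{cover} the last map is an equivalence, which proves the claim.

We apply the claim to the unit $u:K\to LK$. Both $rK\simeq rF$ and $rLK$ are restrictions of sheaves. The Yoneda lemma, in the full subcategory spanned by such restrictions, shows that $r(u)$ is an equivalence. Therefore the map of sheaves $LK\to F$ is an equivalence on all $B\in\bB$. By Lemma \ref{cover}, for the cover by all non-empty convex open subsets, it is an equivalence on every open subset of a quadrant. By the same lemma, for the cover by all non-empty chart domains, it is an equivalence on every manifold.
\end{proof}

For $C\in\bC$ and a space $X$ let $C^X$ be the limit of the constant diagram $X\to\bC$ with value $C$. The functor $X\mapsto C^X$ sends colimits to limits. Let $\Sing(M)$ be the simplicial set of continuous singular simplices of $M$.

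\begin{lem}\label{singular}
For every $C\in\bC$ the presheaf $M\mapsto C^{\Sing(M)}$ is a homotopy invariant sheaf with value $C$ at the point.
\end{lem}

\begin{proof}
Only the sheaf condition needs an argument. For an open cover $\cU=(U_i)$ of $M$ let $\Sing^{\cU}(M)\subseteq\Sing(M)$ consist of the simplices with image in some $U_i$. The map $\coprod_i\Sing(U_i)\to\Sing^{\cU}(M)$ is degreewise surjective. So its target is the homotopy colimit of its \v{C}ech nerve
$$[k]\mapsto\coprod_{i_0,\dots,i_k}\Sing(U_{i_0}\cap\dots\cap U_{i_k})\ .$$
It remains to see that $C^{\Sing(M)}\to C^{\Sing^{\cU}(M)}$ is an equivalence.

The small simplices theorem \cite[Prop.~2.21]{Hat} says that $\Sing^{\cU}(M)\to\Sing(M)$ induces an isomorphism in integral homology. By the Hurewicz theorem it induces an equivalence of suspension spectra. Since $\bC$ is stable it has mapping spectra $\mathrm{map}(c,C)$, and
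$$\Map(c,C^X)\simeq\Map\big(\Sigma^\infty_+X,\mathrm{map}(c,C)\big)$$
naturally in $X$, for all $c\in\bC$. The assertion follows.
\end{proof}

\end{document}
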